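\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[Bilinear control of a degenerate wave equation]{A short proof of the bilinear controllability threshold for a degenerate wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cannarsa, Martinez and Urbani described the states that the equation
$$ w_{tt}-(x^\alpha w_x)_x=p(t)\mu(x)w, \qquad x\in(0,1),\quad \alpha\in[0,2), $$
with Neumann conditions, can reach from its ground state by small controls $p$. For generic $\mu$, and with $T_0=\frac{4}{2-\alpha}$, these states form
\begin{itemize}
\item a neighborhood of the ground state if $T>T_0$, and also if $T=T_0$, $\alpha>1$ and $\frac1{2-\alpha}\notin\mathbb N$,
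\item a submanifold of codimension $1$ if $T=T_0$ and $\alpha<1$,
\item a submanifold of infinite codimension if $T<T_0$.
\end{itemize}
We give a short, self-contained proof. It replaces the theorems of Ingham, Haraux, Kadec and Horv\'ath--Jo\'o by one Fredholm index, which is computed with a Neumann series. The same computation shows that controllability in time $T_0$ fails for the exponents $\alpha=2-\frac1k$, which were left open.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and earlier work} \hfill

The control of wave equations whose speed vanishes at an endpoint has mostly been studied for additive controls, either by multipliers \cite{ACL} or by inequalities of Ingham type (see \cite{Gueye}, and \cite{HYZ} for a recent example). This paper deals with the bilinear system
\begin{equation}
\label{eq-ctr}
\begin{cases}
w_{tt}-(x^\alpha w_x)_x=p(t)\mu(x)w, & x\in(0,1),\ t\in(0,T),\\
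(x^\alpha w_x)(0,t)=0,\quad w_x(1,t)=0, & t\in(0,T),\\
w(x,0)=1,\quad w_t(x,0)=0, & x\in(0,1),
\end{cases}
\end{equation}
in which $\alpha\in[0,2)$ and the real potential $\mu$ are fixed, and $p\in L^2(0,T;\mathbb R)$ is the control. When $p=0$ the system rests at the ground state $(w,w_t)=(1,0)$.

By a theorem of Ball, Marsden and Slemrod \cite{BMS}, such a system is never exactly controllable in a space on which the control operator is bounded. One may then aim at approximate controllability, as in \cite{BPP}, or change the space. Beauchard and Laurent \cite{BL} and Beauchard \cite{B} took the second route for $\alpha=0$: the final state has one more derivative than expected, and the inverse mapping theorem applies in the smaller space. Cannarsa, Martinez and Urbani \cite{CMU} carried this out for all $\alpha\in[0,2)$ and found the threshold $T_0=\frac4{2-\alpha}$. Their result is restated below as Theorems \ref{thm>}--\ref{thm<}.

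Its core is a trigonometric moment problem. In \cite{CMU}, which contains the only proof known to us, each range of $T$ has its own tools:
\begin{itemize}
\item for $T>T_0$, the Ingham--Haraux inequality;
\item for $T=T_0$, Kadec's $\frac14$ theorem and two extensions of it;
\item for $T<T_0$, the Horv\'ath--Jo\'o theorem and a density theorem from \cite{AI}, both of which extract Riesz bases from families of exponentials.
\end{itemize}
In each range, a further argument handles the moment against the function $t$.

\subsection{The new proof} \hfill

We keep the outline of \cite{BL,B,CMU}, that is, hidden regularity followed by linearization, but we use none of the tools just listed. Two facts about the moment operator settle all three ranges.
\begin{itemize}
\item For every $T$, it is injective or it has dense range (Lemma \ref{lem-alt}). To see this, one divides a Fourier transform by one of its zeros.
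\item For $T=T_0$, it is Fredholm of index $\lfloor\frac1{2-\alpha}\rfloor-1$ (Lemma \ref{lem-index}). This comes from a Neumann series. When $\frac1{2-\alpha}$ is an integer, the space of controls must first be modified near the ends of the time interval.
\end{itemize}
At $T_0$ the sign of the index decides the matter. A longer interval creates a kernel, which forces surjectivity. A shorter one creates a cokernel, which forces injectivity.

The preparatory steps are shorter as well. One power series gives the spectrum for weak and strong degeneracy alike, and a resolvent formula gives the smoothness of the end-point map without any remainder estimate. Apart from textbook functional analysis, the only result we quote is McMahon's formula \eqref{McMahon} for the zeros of a Bessel function.

Both lemmas adapt classical ideas. The division argument is standard in the theory of exponential systems \cite{Levinson,Young}. The link between such systems and Toeplitz operators is due to Hru\v{s}\v{c}\"ev, Nikol'ski\u{\i} and Pavlov \cite{HNP}; see also \cite{Mitkovski}. Our Neumann series is the usual way to invert a Toeplitz operator whose symbol lies in a half-plane (compare \cite{BH}), and Lemma \ref{lem-alt} plays the part of Coburn's lemma \cite{Coburn}. The basis properties of the model system $e^{\pm i(n+\theta)t}$ have long been known \cite{Moiseev,RY}. What we add is the reduction of the whole of the result of \cite{CMU} to these two lemmas, together with an answer for the exponents left open there (Proposition \ref{prop-exc}).

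\subsection{Plan of the paper}

\begin{itemize}
\item Section \ref{sec-setting} introduces the spaces and the notion of solution.
\item Section \ref{sec-results} contains the statements.
\item Sections \ref{sec-A}, \ref{sec-spectral} and \ref{sec-hidden} treat the elliptic operator, its spectrum and hidden regularity.
\item Section \ref{sec-moment} solves the moment problem.
\item Section \ref{sec-reach} completes the proof of Theorems \ref{thm>}--\ref{thm<}.
\item Section \ref{sec-exc}, which these theorems do not need, treats $\alpha=2-\frac1k$ at time $T_0$.
\end{itemize}

\section{Functional setting and notion of solution}
\label{sec-setting}

\subsection{Functional setting} \hfill

Throughout the paper,
$$ \nu:=\frac1{2-\alpha},\qquad \theta:=\frac\nu2-\frac14,\qquad T_0:=4\nu .$$
Note that $\alpha<1$ if and only if $\nu<1$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(0,1)$, and we set
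\begin{align*}
H^1_\alpha&:=\{v\in L^2(0,1):\ v \text{ locally absolutely continuous on }(0,1],\ x^{\alpha/2}v'\in L^2(0,1)\},\\
H^2_\alpha&:=\{v\in H^1_\alpha:\ x^\alpha v'\in H^1(0,1)\},\\
D(A)&:=\{v\in H^2_\alpha:\ (x^\alpha v')(0)=0,\ v'(1)=0\},\qquad Av:=(x^\alpha v')'.
\end{align*}
The space $H^1_\alpha$ is a Hilbert space for the norm $(\|v\|^2+\|x^{\alpha/2}v'\|^2)^{1/2}$. If $\alpha<1$, its elements have an integrable derivative, so these are the spaces of \cite{CMU} for every $\alpha$.

\begin{Proposition}
\label{prop-A}
The operator $-A$ is the nonnegative self-adjoint operator associated with the form $\int_0^1x^\alpha u'v'\,dx$ on $H^1_\alpha$. Its resolvent is compact.
\end{Proposition}

\subsection{Potentials and solutions} \hfill

As in \cite{CMU}, the potential belongs to
$$ V^2_\alpha:=\{\mu\in H^2_\alpha:\ x^{\alpha/2}\mu'\in L^\infty(0,1),\ \text{and } (x^\alpha\mu')'\in L^\infty(0,1)\text{ if }\alpha\geq1\}. $$
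Such a $\mu$ is bounded, because $\mu'=O(x^{-\alpha/2})$ is integrable.

Let $\mathcal C:=C([0,T];D(A))$. For $p\in L^2(0,T)$ and $w\in\mathcal C$, let $K_pw$ be the mild solution $u$, given by Duhamel's formula, of
\begin{equation}
\label{eq-K}
u_{tt}-Au=p\mu w,\qquad u(0)=u_t(0)=0 .
\end{equation}
A solution of \eqref{eq-ctr} is a function $w\in\mathcal C$ such that $w=1+K_pw$. Existence and uniqueness are part of Proposition \ref{prop-hidden}.

\section{Main results}
\label{sec-results}

\subsection{Preliminary result: the spectrum} \hfill

Let $0=\lambda_0\leq\lambda_1\leq\cdots$ be the eigenvalues of $-A$, let $(\Phi_n)_{n\geq0}$ be a real orthonormal basis of eigenfunctions with $\Phi_0=1$, and put $\omega_n:=\sqrt{\lambda_n}$. We write $v_n:=\langle v,\Phi_n\rangle$ for any $v\in L^2(0,1)$. Let $j_{\nu,n}$ be the $n$th positive zero of the Bessel function $J_\nu$. The following formulas were found in \cite{CMU}.

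\begin{Proposition}
\label{prop-spec}
The eigenvalues are simple and each $\Phi_n$ is continuous on $[0,1]$. For $n\geq1$,
$$ \omega_n=\frac{j_{\nu,n}}{2\nu},\qquad \Phi_n(1)^2=2-\alpha .$$
\end{Proposition}

McMahon's formula \cite[\S15.53]{Watson} states that $j_{\nu,n}=(n+\frac\nu2-\frac14)\pi+O(\frac1n)$ as $n\to\infty$. Therefore
\begin{equation}
\label{McMahon}
\xi_n:=\frac{T_0}{2\pi}\,\omega_n=n+\theta+O\Bigl(\frac1n\Bigr).
\end{equation}

\subsection{Hidden regularity} \hfill

Let $H^s_{(0)}:=D((-A)^{s/2})$, with squared norm $v_0^2+\sum_{n\geq1}\lambda_n^sv_n^2$, so that $D(A)=H^2_{(0)}$. The state space is $X:=H^3_{(0)}\times D(A)$. Its norm satisfies
\begin{equation}
\label{norm-X}
\|(Y,Z)\|_X^2=Y_0^2+Z_0^2+\sum_{n\geq1}\lambda_n^2\,|Z_n+i\omega_nY_n|^2 .
\end{equation}

\begin{Proposition}
\label{prop-hidden}
Let $T>0$ and $\mu\in V^2_\alpha$. For each $p\in L^2(0,T)$, problem \eqref{eq-ctr} has a unique solution $w^{(p)}$. The end-point map
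$$ \Theta_T(p):=\bigl(w^{(p)}(T),w^{(p)}_t(T)\bigr) $$
is of class $C^\infty$ from $L^2(0,T)$ to $X$.
\end{Proposition}

\subsection{The moment problem} \hfill

For $\tau>0$, let $L^2_\tau$ be the space of complex functions in $L^2(\mathbb R)$ that vanish outside $(-\tau,\tau)$. For $q\in L^2_\tau$, the transform $\hat q(z):=\int q(t)e^{-izt}\,dt$ is an entire function. Define
$$ Mq:=\Bigl(\hat q(0),\ \hat q\,'(0),\ (\hat q(\xi_n))_{n\geq1},\ (\hat q(-\xi_n))_{n\geq1}\Bigr),
\qquad \mathcal S:=\mathbb C^2\times\ell^2\times\ell^2 .$$

\begin{Proposition}
\label{prop-moment}
The operator $M:L^2_\tau\to\mathcal S$ is bounded and has the following properties.

a) If $\tau>\pi$, it is surjective and not injective.

b) If $\tau=\pi$ and $\nu<1$, it is injective, with closed range of codimension $1$. If $\tau=\pi$, $\nu>1$ and $\nu\notin\mathbb N$, it is surjective.

c) If $\tau<\pi$, it is injective, with closed range of infinite codimension.
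\end{Proposition}

\subsection{Controllability results} \hfill

A potential $\mu\in V^2_\alpha$ is called \emph{admissible} if
\begin{equation}
\label{hyp-mu}
\mu_0\neq0\qquad\text{and}\qquad\inf_{n\geq1}\lambda_n|\mu_n|>0 .
\end{equation}
This is the class $V^{(adm)}$ of \cite{CMU}. It is dense in $V^2_\alpha$ (Remark \ref{rem-adm}). Let $F_T$ be the closed span in $L^2(0,T)$ of the functions $1$, $t$, $\cos\omega_nt$ and $\sin\omega_nt$, $n\geq1$.

The next three statements are Theorems 3.1--3.3 of \cite{CMU}, with $C^\infty$ in place of $C^1$.

\begin{Theorem}
\label{thm>}
Let $\alpha\in[0,2)$, let $\mu$ be admissible and let $T>T_0$. Then $\Theta_T$ restricts to a $C^\infty$ diffeomorphism from a neighborhood of $0$ in $F_T$ onto a neighborhood of $(1,0)$ in $X$. Thus every target near $(1,0)$ is reached by a unique small control in $F_T$, which depends smoothly on the target.
\end{Theorem}

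\begin{Theorem}
\label{thm=}
Let $\mu$ be admissible and let $T=T_0$.
\begin{itemize}
\item If $\alpha\in[0,1)$, then $\Theta_T$ maps a neighborhood of $0$ in $L^2(0,T)$ onto a $C^\infty$ submanifold of $X$ of codimension $1$.
\item If $\alpha\in(1,2)$ and $\frac1{2-\alpha}\notin\mathbb N$, the conclusion of Theorem \ref{thm>} holds.
\end{itemize}
\end{Theorem}

\begin{Theorem}
\label{thm<}
Let $\alpha\in[0,2)$, let $\mu$ be admissible and let $0<T<T_0$. Then $\Theta_T$ maps a neighborhood of $0$ in $L^2(0,T)$ onto a $C^\infty$ submanifold of $X$ whose dimension and codimension are both infinite.
\end{Theorem}

The space $F_T$ does not appear in the statement of \cite[Theorem 3.1]{CMU}, but it is the space in which uniqueness is proved there. Uniqueness among all small controls in $L^2(0,T)$ is false (Remark \ref{rem-unique}).

For the exponents that Theorem \ref{thm=} omits, neither of its two conclusions holds.

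\begin{Proposition}
\label{prop-exc}
Let $\alpha=2-\frac1k$ for an integer $k\geq1$, and let $\mu$ be admissible. Then the whole reachable set $\Theta_{T_0}(L^2(0,T_0))$ is meagre in $X$, and it contains no nonempty $C^1$ submanifold of finite codimension.
\end{Proposition}

\section{Functional setting: proof of Proposition \ref{prop-A}}
\label{sec-A}

\subsection{Integration by parts} \hfill

Let $g\in H^2_\alpha$ and $v\in H^1_\alpha$. Integrating over $(\varepsilon,1)$ and letting $\varepsilon\to0$, we see that $x^\alpha g'v$ has a limit at $0$ and that
\begin{equation}
\label{Green}
\langle(x^\alpha g')',v\rangle+\int_0^1x^\alpha g'v'\,dx=\bigl[x^\alpha g'v\bigr]_0^1 .
\end{equation}
Moreover,
\begin{equation}
\label{Green0}
(x^\alpha g')(0)=0\quad\Longrightarrow\quad\lim_{x\to0}x^\alpha g'v=0 .
\end{equation}
Indeed, $x^\alpha g'=O(\sqrt x)$ by the Cauchy--Schwarz inequality, so a nonzero limit would give $|v|\geq c/\sqrt x$ near $0$, whereas $v\in L^2(0,1)$. (This argument is used in \cite{CMU} for $\alpha\geq1$.)

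Hence each $u\in D(A)$ satisfies $\int_0^1x^\alpha u'v'\,dx=\langle f,v\rangle$ for all $v\in H^1_\alpha$, with $f=-Au$. Conversely, suppose that $u\in H^1_\alpha$ and $f\in L^2(0,1)$ satisfy this identity. Taking $v\in C_c^\infty(0,1)$ gives $(x^\alpha u')'=-f$, and taking $v=x$ and $v=1-x$ gives the two boundary conditions. So $-A$ is the operator associated with this closed nonnegative form, and it is self-adjoint. In particular, $D(A)$ embeds continuously in $H^1_\alpha$.

\subsection{Compactness} \hfill

For $v\in H^1_\alpha$, write $v(x)=v(1)-\int_x^1v'$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{pointwise}
|v(x)|^2\leq C\,G(x)\,\|v\|_{H^1_\alpha}^2,\qquad G(x):=1+\int_x^1s^{-\alpha}\,ds .
\end{equation}
The function $G$ is integrable because $\alpha<2$. A bounded sequence in $H^1_\alpha$ is bounded in every $H^1(\varepsilon,1)$, so a subsequence converges pointwise on $(0,1]$. By \eqref{pointwise} and dominated convergence, it converges in $L^2(0,1)$. Thus the resolvent is compact. \qed

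\section{Spectral problem: proof of Proposition \ref{prop-spec}}
\label{sec-spectral}

\subsection{Eigenvalues and eigenfunctions} \hfill

By Proposition \ref{prop-A}, the kernel of $A$ consists of the constants. For $\omega>0$, set
$$ \phi(x):=\sum_{m\geq0}\frac{(-1)^m(\nu\omega)^{2m}}{m!\,\Gamma(m+\nu)}\,x^{m/\nu}. $$
Since $\alpha=2-1/\nu$, termwise differentiation gives
$$ x^\alpha\phi'(x)=-\nu\omega^2\sum_{m\geq0}\frac{(-1)^m(\nu\omega)^{2m}}{m!\,\Gamma(m+\nu+1)}\,x^{1+m/\nu},
\qquad (x^\alpha\phi')'=-\omega^2\phi .$$
So $\phi$ is continuous on $[0,1]$, belongs to $H^2_\alpha$, and satisfies $x^\alpha\phi'=O(x)$. By the series that defines $J_\nu$,
$$ \phi'(1)=-\nu\omega^2(\nu\omega)^{-\nu}J_\nu(2\nu\omega). $$
If $\Phi\in D(A)$ and $-A\Phi=\omega^2\Phi$, the Wronskian $x^\alpha(\Phi'\phi-\phi'\Phi)$ is constant, and it vanishes by \eqref{Green0}. Hence $\Phi$ is a multiple of $\phi$. It follows that $\omega^2$ is an eigenvalue exactly when $J_\nu(2\nu\omega)=0$, and that it is then simple.

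Finally, the equation for $\Phi_n$ gives
$$ \bigl(\lambda_nx\Phi_n^2+x^{1+\alpha}(\Phi_n')^2\bigr)'=\lambda_n\Phi_n^2+(1-\alpha)x^\alpha(\Phi_n')^2 .$$
Integrating over $(0,1)$, we get $\lambda_n\Phi_n(1)^2=\lambda_n+(1-\alpha)\lambda_n$. \qed

\subsection{Comparison with equally spaced frequencies} \hfill

In view of \eqref{McMahon}, we compare $M$ with the model operator
$$ Nq:=\Bigl(0,\ 0,\ (\hat q(n+\theta))_{n\geq1},\ (\hat q(-n-\theta))_{n\geq1}\Bigr). $$

\begin{Lemma}
\label{lem-compact}
For every $\tau>0$, the operators $M,N:L^2_\tau\to\mathcal S$ are bounded, and $M-N$ is compact.
\end{Lemma}

\begin{proof}
The functions $e^{i(n+\theta)t}$ are orthogonal on each interval of length $2\pi$, and so are their conjugates. Finitely many such intervals cover $(-\tau,\tau)$, so $N$ is bounded by Bessel's inequality. By \eqref{McMahon}, $|e^{i\xi_nt}-e^{i(n+\theta)t}|\leq C\tau/n$ on $(-\tau,\tau)$. The coordinates of $M-N$ are therefore linear forms with square-summable norms, and $M-N$ is a Hilbert--Schmidt operator.
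\end{proof}

The change of variable
\begin{equation}
\label{rescale}
s=\frac T2+\frac{T_0}{2\pi}\,t,\qquad\tau:=\frac{\pi T}{T_0},
\end{equation}
maps $(-\tau,\tau)$ onto $(0,T)$ and turns $\omega_ns$ into $\omega_nT/2+\xi_nt$. So the boundedness of $M$ implies that
\begin{equation}
\label{Bessel}
\sum_{n\geq1}\Bigl|\int_0^Tf(s)e^{-i\omega_ns}\,ds\Bigr|^2\leq C\,\|f\|^2_{L^2(0,T)}\qquad\text{for all } f\in L^2(0,T).
\end{equation}

\section{Hidden regularity: proof of Proposition \ref{prop-hidden}}
\label{sec-hidden}

As in \cite{BL,B,CMU}, the extra derivative comes from an integration by parts and from \eqref{Bessel}. In this section, constants depend only on $\alpha$, $\mu$ and $T$.

\subsection{Multiplication by $\mu$} \hfill

\begin{Lemma}
\label{lem-mult}
The operator $Rv:=(x^\alpha(\mu v)')'$ is bounded from $D(A)$ to $L^2(0,1)$. If $\alpha>0$, then for all $v\in D(A)$ and $n\geq1$,
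\begin{equation}
\label{coeff}
\lambda_n\langle\mu v,\Phi_n\rangle=\mu'(1)\Phi_n(1)\,v(1)-\langle Rv,\Phi_n\rangle .
\end{equation}
If $\alpha=0$, the right-hand side has the additional term $-\mu'(0)\Phi_n(0)\,v(0)$, and $\Phi_n(0)^2=2$.
\end{Lemma}

\begin{proof}
Since $\mu$ and $x^{\alpha/2}\mu'$ are bounded, $\mu v\in H^1_\alpha$. For the same reason, the first two terms of
$$ Rv=\mu\,Av+2(x^{\alpha/2}\mu')(x^{\alpha/2}v')+(x^\alpha\mu')'\,v $$
have norm at most $C\|v\|_{D(A)}$. So does the third: if $\alpha\geq1$, then $(x^\alpha\mu')'$ is bounded, and if $\alpha<1$, then $\|v\|_{L^\infty}\leq C\|v\|_{H^1_\alpha}$ by \eqref{pointwise}.

In particular $\mu v\in H^2_\alpha$. Applying \eqref{Green} and \eqref{Green0} with $g=\Phi_n$, and then \eqref{Green} with $g=\mu v$, we find
$$ \lambda_n\langle\mu v,\Phi_n\rangle=\int_0^1x^\alpha(\mu v)'\Phi_n'\,dx
=\bigl[x^\alpha\mu'v\,\Phi_n\bigr]_0^1-\langle Rv,\Phi_n\rangle ,$$
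because $\mu\,x^\alpha v'\,\Phi_n$ vanishes at both ends. If $\alpha>0$, then \eqref{pointwise} gives $|x^\alpha\mu'v|^2=O(x^\alpha G(x))$, which tends to $0$ as $x\to0$. If $\alpha=0$, then $\Phi_n=\pm\sqrt2\cos n\pi x$.
\end{proof}

\begin{Remark}
\label{rem-adm}
Taking $v=1$ shows that $(\lambda_n\mu_n)$ is bounded for every $\mu\in V^2_\alpha$. It also recovers the example $\rho(x)=x^{2-\alpha}$ of \cite{CMU}: here $\rho_0>0$ and $\lambda_n\rho_n=(2-\alpha)\Phi_n(1)$ for $n\geq1$, so $\rho$ is admissible. For any $\mu\in V^2_\alpha$, the lemma shows that $(\mu_n/\rho_n)_{n\geq0}$ has at most two limit points, so its set of values has countable closure. For $\varepsilon$ outside this closure, $\mu-\varepsilon\rho$ is admissible.
\end{Remark}

\subsection{The regularity estimate} \hfill

\begin{Lemma}
\label{lem-est}
Let $p\in L^2(0,T)$, $w\in\mathcal C$ and $u=K_pw$. Then $(u,u_t)\in C([0,T];X)$ and
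\begin{equation}
\label{est}
\|(u(t),u_t(t))\|_X^2\leq C\int_0^tp(s)^2\,\|w(s)\|^2_{D(A)}\,ds\qquad\text{for all }t\in[0,T].
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq-K}, $u_n''+\lambda_nu_n=p\,\langle\mu w,\Phi_n\rangle$ and $u_n(0)=u_n'(0)=0$. The claims about the coordinates $u_0$ and $u_0'$ are immediate. For $n\geq1$,
\begin{equation}
\label{zn}
\lambda_n(u_n'+i\omega_nu_n)(t)=e^{i\omega_nt}z_n(t),\qquad
z_n(t):=\int_0^te^{-i\omega_ns}p(s)\,\lambda_n\langle\mu w(s),\Phi_n\rangle\,ds .
\end{equation}
Let $0\leq t'<t\leq T$, and insert \eqref{coeff} in $z_n(t)-z_n(t')$. For the boundary term, use $\Phi_n(1)^2=2-\alpha$ and apply \eqref{Bessel} to $f=p\,w(1,\cdot)\mathbf 1_{(t',t)}$. If $\alpha=0$, do the same at $x=0$. For the term containing $R$, use the Cauchy--Schwarz inequality in $s$ and then Parseval's identity. This gives
$$ \sum_{n\geq1}|z_n(t)-z_n(t')|^2\leq C\int_{t'}^tp(s)^2\,\|w(s)\|_{D(A)}^2\,ds .$$
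Hence $t\mapsto(z_n(t))_n$ is continuous in $\ell^2$, and so is $t\mapsto(e^{i\omega_nt}z_n(t))_n$. By \eqref{norm-X} this is the required continuity, and $t'=0$ gives \eqref{est}.
\end{proof}

\subsection{Smoothness of the end-point map} \hfill

By Lemma \ref{lem-est}, $p\mapsto K_p$ is a bounded linear map from $L^2(0,T)$ to the space of bounded operators on $\mathcal C$. Iterating \eqref{est} gives
$$ \|(K_p^jw)(t)\|^2_{D(A)}\leq\frac1{j!}\Bigl(C\int_0^tp(s)^2\,ds\Bigr)^j\,\|w\|_{\mathcal C}^2 .$$
So $\sum_jK_p^j$ converges in norm, uniformly for $p$ in bounded sets, and $I-K_p$ is invertible. The unique solution of \eqref{eq-ctr} is therefore $w^{(p)}=(I-K_p)^{-1}1$. It is a $C^\infty$ function of $p$, because inversion of operators is smooth.

By Lemma \ref{lem-est} again, $\Lambda(p,w):=\bigl((K_pw)(T),(K_pw)_t(T)\bigr)$ is a bounded bilinear map from $L^2(0,T)\times\mathcal C$ to $X$. Hence
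\begin{equation}
\label{Theta}
\Theta_T(p)=(1,0)+\Lambda\bigl(p,(I-K_p)^{-1}1\bigr)
\end{equation}
is of class $C^\infty$, and $D\Theta_T(0)=\Lambda(\cdot,1)$. \qed

\section{The moment problem: proof of Proposition \ref{prop-moment}}
\label{sec-moment}

Recall that a bounded operator is Fredholm if its kernel has finite dimension and its range is closed and of finite codimension. Its index is the first number minus the second. Adding a compact operator preserves the Fredholm property and the index \cite[Theorem IV.5.26]{Kato}.

\subsection{An alternative} \hfill

\begin{Lemma}
\label{lem-alt}
For every $\tau>0$, the operator $M:L^2_\tau\to\mathcal S$ is injective or has dense range.
\end{Lemma}

\begin{proof}
Let $q\in L^2_\tau$ and $a\in\mathbb R$ satisfy $\hat q(a)=0$. Then
$$ h(t):=ie^{iat}\int_{-\infty}^te^{-ias}q(s)\,ds $$
belongs to $L^2_\tau$, and $h'-iah=iq$, so that $\hat h(z)=\hat q(z)/(z-a)$.

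Now suppose that $Mq=0$ and $q\neq0$. Let $a$ be one of the distinct points $0,\pm\xi_n$, and let $m$ be the order of $a$ as a zero of $\hat q$. By the above, $\hat q(z)/(z-a)^j$ is the transform of some $h_j\in L^2_\tau$ for $1\leq j\leq m$. If $a\neq0$, the only nonzero coordinate of $Mh_m$ is the one attached to $a$. If $a=0$, then $m\geq2$, and $Mh_m$ and $Mh_{m-1}$ span $\mathbb C^2\times\{0\}\times\{0\}$. So the range contains every finitely supported element of $\mathcal S$.
\end{proof}

\subsection{The index} \hfill

\begin{Lemma}
\label{lem-index}
Let $0<\varepsilon<\pi$. There is a closed subspace $E$, with $L^2_{\pi-\varepsilon}\subset E\subset L^2_{\pi+\varepsilon}$, such that $M,N:E\to\mathcal S$ are Fredholm of index $\lfloor\nu\rfloor-1$. If $\nu\notin\mathbb N$, one can take $E=L^2_\pi$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem-compact}, it suffices to treat $N$. Write $2\theta=\nu-\frac12=k+\delta$ with $k:=\lfloor\nu\rfloor$. Then $|\delta|<\frac12$ if $\nu\notin\mathbb N$, and $\delta=-\frac12$ if $\nu\in\mathbb N$.

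{\it Step 1: a Neumann series.} Let $b$ be a measurable function on $(-\pi,\pi)$ with $|b|=1$ and $\operatorname{Re}b\geq c$ for a constant $c>0$. Let $P$ be the orthogonal projection of $L^2_\pi$ onto the closed span of the functions $e^{imt}$, $m\geq0$. Since $|1-cb|^2\leq1-c^2<1$, the operator
$$ f\mapsto f-P\bigl((1-cb)f\bigr) $$
is invertible on $L^2_\pi$. At an integer $m$, the transform of the image of $f$ equals $c\,\widehat{bf}(m)$ if $m\geq0$, and $\hat f(m)$ if $m<0$. So $f\mapsto\bigl((\widehat{bf}(m))_{m\geq0},(\hat f(m))_{m<0}\bigr)$ is an isomorphism from $L^2_\pi$ onto $\ell^2\times\ell^2$. Delete the $k+1$ coordinates $m=0,\dots,k$ and adjoin two zero coordinates. The resulting operator $B:L^2_\pi\to\mathcal S$,
$$ Bf:=\Bigl(0,\ 0,\ (\widehat{bf}(n+k))_{n\geq1},\ (\hat f(-n))_{n\geq1}\Bigr), $$
is Fredholm of index $(k+1)-2=k-1$.

The transform of $e^{-i\theta t}g$ is $\hat g(\cdot+\theta)$. Hence $N(e^{-i\theta t}g)=Bf$ whenever
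\begin{equation}
\label{fg}
\hat g(m)=\hat f(m)\quad\text{and}\quad\hat g(m+\delta)=\widehat{bf}(m)\qquad\text{for all }m\in\mathbb Z .
\end{equation}

{\it Step 2: the case $\nu\notin\mathbb N$.} Take $b=e^{-i\delta t}$, so that $\operatorname{Re}b\geq\cos\pi\delta>0$. Then \eqref{fg} holds with $g=f$, and the lemma follows with $E=L^2_\pi$.

{\it Step 3: the case $\nu\in\mathbb N$.} Take $b=e^{it/2}$ for $|t|<\pi-\varepsilon$, and $b=1$ on the rest of $(-\pi,\pi)$, so that $\operatorname{Re}b\geq\sin(\varepsilon/2)>0$. Given $f\in L^2_\pi$, let $\tilde f$ and $\tilde b$ be the $2\pi$-periodic extensions of $f$ and $b$, and set
$$ g:=\tfrac12\bigl(\tilde f+e^{-it/2}\,\tilde b\tilde f\,\bigr)\,\mathbf 1_{(-2\pi,2\pi)} .$$
The product of a $2\pi$-periodic function with $e^{\pm it/2}$ has integral zero over $(-2\pi,2\pi)$. This gives \eqref{fg}, and also $\|g\|_{L^2}=\|f\|_{L^2}$. So $f\mapsto e^{-i\theta t}g$ is an isometry from $L^2_\pi$ onto a closed space $E$, on which $N$ is Fredholm of index $k-1$.

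It remains to check the inclusions. For $\pi+\varepsilon<|t|<2\pi$ we have $e^{-it/2}\tilde b=-1$, hence $g=0$. Thus $E\subset L^2_{\pi+\varepsilon}$. If $f\in L^2_{\pi-\varepsilon}$, then $\tilde f$ vanishes for $\pi-\varepsilon<|t|<\pi+\varepsilon$, and $g=f$. Thus $L^2_{\pi-\varepsilon}\subset E$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-moment}} \hfill

Boundedness is part of Lemma \ref{lem-compact}.

a) Let $\tau>\pi$, and take $E$ from Lemma \ref{lem-index} with $\pi+\varepsilon<\tau$. The range $M(L^2_\tau)$ is closed, because it contains the closed subspace $M(E)$ of finite codimension. Since $L^2_\tau/E$ has infinite dimension and $\mathcal S/M(E)$ has finite dimension, $M$ is not injective on $L^2_\tau$. By Lemma \ref{lem-alt}, it is surjective.

b) Let $\tau=\pi$ and $\nu\notin\mathbb N$. Then $M$ is Fredholm of index $\lfloor\nu\rfloor-1$, and by Lemma \ref{lem-alt} its kernel or its cokernel is trivial. If $\nu>1$, the index is nonnegative, so $M$ is surjective. If $\nu<1$, the index is $-1$, so $M$ is injective and its range has codimension $1$.

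c) Let $\tau<\pi$, and take $E$ with $\tau<\pi-\varepsilon$. Then $L^2_\tau$ is closed and of infinite codimension in $E$, and so is its sum with the finite-dimensional kernel of $M|_E$. Since $M$ induces an isomorphism from $E/\ker(M|_E)$ onto the closed space $M(E)$, the range $M(L^2_\tau)$ is closed and of infinite codimension. By Lemma \ref{lem-alt}, $M$ is injective on $L^2_\tau$. \qed

\section{Reachability: proof of Theorems \ref{thm>}, \ref{thm=} and \ref{thm<}}
\label{sec-reach}

\subsection{The linearized problem} \hfill

Let $\mathcal L:=D\Theta_T(0)=\Lambda(\cdot,1)$. If $(Y,Z)=\mathcal Lq$, then \eqref{eq-K} and \eqref{zn}, with $w=1$, give
\begin{equation}
\label{lin}
\begin{gathered}
Z_0=\mu_0\int_0^Tq(s)\,ds,\qquad Y_0=\mu_0\int_0^T(T-s)\,q(s)\,ds,\\
\lambda_n(Z_n\pm i\omega_nY_n)=\lambda_n\mu_n\,e^{\pm i\omega_nT}\int_0^Tq(s)e^{\mp i\omega_ns}\,ds\qquad(n\geq1).
\end{gathered}
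\end{equation}
The left-hand sides define an isomorphism from the complexification of $X$ onto $\mathcal S$. By \eqref{hyp-mu} and Remark \ref{rem-adm}, $\mu_0\neq0$ and $\lambda_n|\mu_n|$ lies between two positive constants. So, after the change of variable \eqref{rescale}, the complexification of $\mathcal L$ is $M:L^2_\tau\to\mathcal S$ followed by an isomorphism, where $\tau=\pi T/T_0$.

Complexification does not affect the dimension of the kernel, the closedness of the range or its codimension. Hence Proposition \ref{prop-moment} applies to $\mathcal L$, and its cases a), b), c) are the cases $T>T_0$, $T=T_0$, $T<T_0$. Formula \eqref{lin} also shows that $\ker\mathcal L=F_T^\perp$.

\subsection{Inverse mapping argument} \hfill

In Theorem \ref{thm>} and in the second part of Theorem \ref{thm=}, $\mathcal L$ is surjective. So it is an isomorphism from $F_T$ onto $X$, and the inverse mapping theorem applies to the restriction of $\Theta_T$ to $F_T$.

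In the first part of Theorem \ref{thm=} and in Theorem \ref{thm<}, $\mathcal L$ is injective and has a closed range $H$. The map
$$ \Psi:L^2(0,T)\times H^\perp\to X,\qquad\Psi(p,y):=\Theta_T(p)+y, $$
then has an invertible differential at the origin. So it is a $C^\infty$ diffeomorphism from a product neighborhood $\mathcal U\times\mathcal U'$ of the origin onto an open set. Therefore $\Theta_T(\mathcal U)=\Psi(\mathcal U\times\{0\})$ is a $C^\infty$ submanifold of infinite dimension. Its codimension is $\dim H^\perp$, which is $1$ in the first case and infinite in the second. This proves the three theorems. \qed

\begin{Remark}
\label{rem-unique}
Let $T>T_0$, and let $\Pi$ be the orthogonal projection onto $\ker\mathcal L\neq\{0\}$. Then $p\mapsto(\Theta_T(p),\Pi p)$ is a local diffeomorphism at $0$ from $L^2(0,T)$ to $X\times\ker\mathcal L$. So every target near $(1,0)$ is reached by infinitely many small controls in $L^2(0,T)$.
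\end{Remark}

\section{The exceptional exponents: proof of Proposition \ref{prop-exc}}
\label{sec-exc}

Here $\nu=k$ is an integer and $T=T_0$. We use one more standard fact \cite[Theorems IV.5.17 and IV.5.26]{Kato}: the bounded operators with closed range of finite codimension form an open set, which is stable under compact perturbations and on which the index (possibly $+\infty$) is locally constant.

{\it Step 1: the index jumps.} The coordinates of $Nq$ are Fourier coefficients of $e^{\mp i\theta t}q$, so $N:L^2_\pi\to\mathcal S$ depends continuously on $\nu$ in operator norm. By Lemma \ref{lem-index}, its index is $k-2$ for $\nu$ slightly below $k$, and $k-1$ for $\nu$ slightly above $k$. So for $\nu=k$ the range of $N$ is not a closed subspace of finite codimension. The same then holds for $M$ and for $\mathcal L$. Consequently, $\mathcal L^*$ is not bounded below on any closed subspace of finite codimension. We can thus choose, by induction, an orthonormal sequence $(e_j)$ in $X$ such that $\mathcal L^*e_j\to0$.

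{\it Step 2: the nonlinear part is compact.} Fix $r>0$ and let $\|p\|_{L^2(0,T)}\leq r$. Put $h(t):=w^{(p)}(1,t)$ and $v:=w^{(p)}-h$. By \eqref{Theta},
$$ \Theta_T(p)=(1,0)+\mathcal L(ph)+\Lambda(p,v). $$
By Section \ref{sec-hidden}, $ph$ is bounded in $L^2(0,T)$ and $v(t)$ is bounded in $H^3_{(0)}$, uniformly in $p$ and $t$. Since $H^3_{(0)}$ embeds compactly in $D(A)$, the functions $Rv(t)$ stay in a compact subset of $L^2(0,1)$. As $v(1,t)=0$ and $\alpha>0$, formula \eqref{coeff} for $v(t)$ has no boundary term. So the coefficients \eqref{zn}, formed with $v$ in place of $w$, satisfy
$$ \sum_{n>m}|z_n(T)|^2\leq Tr^2\sup_{t}\sum_{n>m}\langle Rv(t),\Phi_n\rangle^2\to0\qquad\text{as }m\to\infty, $$
uniformly in $p$. Hence the bounded family $\Lambda(p,v)$ is relatively compact in $X$.

{\it Step 3: a category argument, in the spirit of \cite{BMS}.} Let $W$ be a finite-dimensional subspace of $X$, and set
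$$ \Sigma_r:=\{\Theta_T(p)+y:\ \|p\|_{L^2(0,T)}\leq r,\ y\in W,\ \|y\|_X\leq r\}. $$
An orthonormal sequence tends weakly to $0$. So, by Steps 1 and 2, the linear forms $\langle\cdot,e_j\rangle_X$ tend to $0$ uniformly on $\Sigma_r$, and hence on its closure. They have norm $1$, so this closure contains no ball. Thus $\Theta_T(L^2(0,T))+W=\bigcup_{r\in\mathbb N}\Sigma_r$ is meagre, and $W=\{0\}$ gives the first claim.

Suppose that the reachable set contained a nonempty $C^1$ submanifold of finite codimension, and let $W$ be a complement of one of its tangent spaces. By the inverse mapping theorem, $\Theta_T(L^2(0,T))+W$ would have an interior point. This contradicts Baire's theorem. \qed

\end{document}
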